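\documentclass[11pt]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}
\DeclareMathOperator{\Ai}{Ai}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corr}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{Hermitian Schur measures and the domains of attraction of higher-order Tracy--Widom distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Betea, Bouttier and Walsh proved that the first part of a multicritical random partition of integer order $m$ converges, once rescaled, to a higher-order Tracy--Widom distribution $F_{2m+1}$. We determine when such a limit theorem holds. For real Miwa times with a single Fermi sea, and with no assumption of finite support or smoothness, the continuous limit laws that are unbounded below form a family $F_{2m+1}$ indexed by a \emph{real} number $m\ge0$. For $m>0$, the limit is $F_{2m+1}$ if and only if the symbol of the measure is regularly varying of index $2m$ at its maximum and satisfies an explicit mean-square condition. We also treat complex Miwa times and several Fermi seas, where the largest parts converge to a union of independent higher-order Airy ensembles. This gives the edge limit for every finitely supported sequence of Miwa times.

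\tableofcontents

\section{Introduction}

\subsection{Context, motivations and outline}

Under the Poissonised Plancherel measure, the rescaled largest parts of a random partition converge to the Airy ensemble~\cite{BDJ,BOO,Joh}, whose top point has the Tracy--Widom law~\cite{TW}. Betea, Bouttier and Walsh~\cite{BBW} found other edge behaviours among Okounkov's Schur measures~\cite{Ok}. Their main theorem concerns Miwa times $\theta\gamma$, where $\gamma$ is real and finitely supported, and where the function $D(\phi)=2\sum_r r\gamma_r\cos r\phi$ decreases on $[0,\pi]$. The last requirement is the \emph{single Fermi sea} condition. If $b-D(\phi)\sim d\phi^{2m}$ at $0$, the theorem states that
\begin{equation}\label{eq:bbw}
\lim_{\theta\to\infty}\P_\theta\big[\lambda_1\le b\theta+s(d\theta)^{\frac1{2m+1}}\big]=F_{2m+1}(s).
\end{equation}
Here $m$ is a positive integer, and $F_{2m+1}$ is the distribution found by Le Doussal, Majumdar and Schehr~\cite{LDMS} and studied by Cafasso, Claeys and Girotti~\cite{CCG}. Related results were obtained independently by Kimura and Zahabi~\cite{KZ}, and recently for shifted Schur measures by Aida and Kimura~\cite{AK}.

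Two directions are proposed at the end of~\cite{BBW}. The first is to reach non-integer $m$, which requires infinitely many Miwa times. To our knowledge this has remained open. The second is to drop the single Fermi sea condition. For real finitely supported $\gamma$, Walsh~\cite{Wal} obtained the limit $F_{2m+1}^2$ when $D$ has two symmetric maxima, argued that higher powers arise from more maxima, and conjectured that the limiting point process is $\alpha$-determinantal.

This paper addresses both directions, and replaces the hypotheses of~\eqref{eq:bbw} by a necessary and sufficient condition. The outcome resembles the Fisher--Tippett--Gnedenko theorem of extreme value theory~\cite{dHF}: the limits form a one-parameter family, and their domains of attraction are described by regular variation. There is one new feature. Small irregularities of $D$ can eject particles beyond the edge, and a second condition is needed to rule this out. For Wigner matrices, a necessary and sufficient condition for the Tracy--Widom limit is due to Lee and Yin~\cite{LY}.

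Since $D$ need not be analytic, we replace contour deformation by an area integral. This follows the idea of the $\bar\partial$ method of McLaughlin and Miller~\cite{MM}, with an extension of Beurling--Ahlfors type~\cite{BA}. The converse statements rest on an exact sum rule and on a compactness argument.

\paragraph*{Outline} Section~\ref{sec:results} states the two main theorems and Section~\ref{sec:examples} gives examples. Section~\ref{sec:hankel} sets up the Hankel operator formulation and proves the area integral and the sum rule. Theorem~\ref{thm:edge} is proved in Section~\ref{sec:asymptotics} and Theorem~\ref{thm:domain} in Section~\ref{sec:classification}. The appendices contain the facts we need about the limit laws and about Hankel determinants.

\subsection{Regular peaks: definitions and main results}\label{sec:results}

Let $\gamma=(\gamma_1,\gamma_2,\ldots)$ be a non-zero complex sequence with $\sum_r r|\gamma_r|^2<\infty$. For $\theta>0$, the \emph{Hermitian Schur measure} on partitions is
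\[
\P_\theta(\lambda)=e^{-\theta^2\sum_r r|\gamma_r|^2}\,|s_\lambda[\theta\gamma]|^2,
\]
where $s_\lambda[t]=\det(h_{\lambda_i-i+j})$ and $\sum_k h_kz^k=\exp\sum_r t_rz^r$. Its \emph{symbol} is
\[
D(\phi)=2\,\mathrm{Re}\sum_{r\ge1}r\gamma_re^{ir\phi},\qquad\phi\in\T=\R/2\pi\Z .
\]
We always assume that this is the Fourier series of an integrable function, also denoted $D$. Every non-zero bounded real function of mean zero is a symbol.

Recall that a positive function $R$ is \emph{regularly varying} at $0$ with index $\alpha$ if $R(t\phi)/R(\phi)\to t^\alpha$ as $\phi\to0^+$, for every $t>0$.

\begin{defn}[Regular peaks]\label{def:peaks}
A bounded symbol has \emph{regular peaks} if there are a number $b$ and a finite non-empty set $Z=\{\phi_j\}\subset\T$ with the following properties. The function $V:=b-D$ is non-negative and has a positive infimum outside every neighbourhood of $Z$. For each $j$,
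\[
V(\phi_j+\phi)\sim R_j(|\phi|)\qquad\text{as }\phi\to0,
\]
where $R_j$ is regularly varying with index $2m_j>0$.
\end{defn}

Replacing $R_j$ by an equivalent function~\cite[Section~1.5]{BGT}, we take it continuous and increasing on $[0,\infty)$. The \emph{scale} $a_j=a_j(\theta)$ of the $j$th peak is defined by $\theta R_j(1/a_j)=a_j$. For $R_j(\phi)=d\phi^{2m}$ it equals $(d\theta)^{1/(2m+1)}$.

\begin{defn}[Roughness]
Let $\delta(x)$ be the distance from $x\in\T$ to $Z$. For $M\ge0$, set
\[
Q(\theta,M)=\theta^2\int_{\theta V(x)\delta(x)\ge M}\ \int_{|y|\le\min\left(\frac{\delta(x)}2,\frac1{\theta V(x)}\right)}\big(D(x+y)-D(x)\big)^2\,dy\,dx .
\]
The \emph{roughness condition} is
\begin{equation}\label{eq:Q}
\lim_{M\to\infty}\limsup_{\theta\to\infty}Q(\theta,M)=0.\tag{Q}
\end{equation}
\end{defn}

One may think of $1/(\theta V(x))$ as a local wavelength. Then $Q$ adds up the mean-square relative variation of $V$ over successive wavelengths, omitting about $M$ of them next to each peak.

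To describe the limits, let $w_m(p)=p^{2m}$ for real $m>0$, and $w_0(p)=\log p$. Define
\[
\Ai_{2m+1}(x)=\frac1\pi\int_0^\infty\cos\Big(xp+\int_0^pw_m\Big)dp,\qquad
\mathcal A_{2m+1}(x,y)=\int_0^\infty\Ai_{2m+1}(x+v)\Ai_{2m+1}(y+v)\,dv,
\]
and $F_{2m+1}(s)=\det(1-\mathcal A_{2m+1})_{L^2(s,\infty)}$. The first integral converges locally uniformly by van der Corput's lemma. For integer $m\ge1$ these are the objects of~\cite{LDMS,BBW}. Two distribution functions have the same \emph{type} if they differ by an increasing affine change of variable.

\begin{prop}[Airy ensembles of real order]\label{prop:airy}
For each real $m\ge0$, the kernel $\mathcal A_{2m+1}$ defines a determinantal point process with infinitely many points $\xi_1>\xi_2>\cdots$, the \emph{order $m$ Airy ensemble}. The distribution function $F_{2m+1}$ of $\xi_1$ is continuous and everywhere positive, and different values of $m$ give different types. If $m$ is not a positive integer, then as $s\to+\infty$
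\[
1-F_{2m+1}(s)\sim\frac{\kappa_m^2\,s^{-4m-2}}{(4m+2)(4m+3)},\qquad\kappa_0=\frac12,\quad\kappa_m=\frac{\Gamma(2m+1)\sin\pi m}{\pi}\quad(m>0).
\]
\end{prop}

The proof is in Appendix~\ref{sec:airy}. Our first main result is the following.

\begin{thm}[Edge fluctuations at regular peaks]\label{thm:edge}
Suppose that $D$ has regular peaks. Let $a=a(\theta)$ be such that $a_j/a\to\sigma_j\in[0,\infty)$ for each $j$, with the $\sigma_j$ not all zero.
\begin{enumerate}
\item[(i)] Assume~\eqref{eq:Q}, and let $\xi^{(j)}$ be independent Airy ensembles of orders $m_j$. For every $k$, the vector $\big((\lambda_i-b\theta)/a\big)_{i\le k}$ converges in law to the $k$ largest of the numbers $\sigma_j\xi^{(j)}_i$, counted with multiplicity. In particular, for $s\ne0$,
\[
\lim_{\theta\to\infty}\P_\theta[\lambda_1\le b\theta+sa]=\prod_jF_{2m_j+1}(s/\sigma_j),
\]
where a factor with $\sigma_j=0$ is read as $\mathbf 1_{s>0}$.
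\item[(ii)] If all $\sigma_j$ are positive and~\eqref{eq:Q} fails, then $(\lambda_1-b\theta)_+/a$ is not tight as $\theta\to\infty$.
\end{enumerate}
\end{thm}

For a single Fermi sea, regular variation is itself necessary, whatever the centring and scale.

\begin{thm}[Limit laws and domains of attraction]\label{thm:domain}
Let $\gamma$ be real, with $D$ finite and non-increasing on $(0,\pi]$.
\begin{enumerate}
\item[(i)] Suppose that for some functions $a(\theta)>0$ and $B(\theta)$,
\begin{equation}\label{eq:conv}
\lim_{\theta\to\infty}\P_\theta[\lambda_1\le B+sa]=F(s)\qquad\text{for all }s\in\R,
\end{equation}
where $F$ is a continuous and everywhere positive distribution function. Then $F$ has the type of $F_{2m+1}$ for a unique real $m\ge0$. Every $m\ge0$ occurs for some $\gamma$.
\item[(ii)] Let $m>0$. There exist $a,B$ such that~\eqref{eq:conv} holds with $F=F_{2m+1}$ if and only if $b:=D(0^+)$ is finite, $b-D$ is regularly varying at $0$ with index $2m$, and~\eqref{eq:Q} holds with $Z=\{0\}$.
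\end{enumerate}
\end{thm}

\subsection{Examples: polynomial symbols and minimal measures}\label{sec:examples}

The roughness condition is usually easy to check, but it is not automatic.

\begin{prop}[On the roughness condition]\label{prop:rough}
\begin{enumerate}
\item[(i)] Let $D$ have regular peaks and be continuous of bounded variation. If $D$ is $C^1$ with $|D'|\le CV/\delta$ in a punctured neighbourhood of each peak, then~\eqref{eq:Q} holds.
\item[(ii)] There is a continuous even symbol, smooth and non-increasing on $(0,\pi]$, such that $b-D(\phi)\sim\phi^2$ and~\eqref{eq:Q} fails.
\end{enumerate}
\end{prop}

We prove this in Section~\ref{sec:rough}. For the symbol in (ii), Theorem~\ref{thm:domain} shows that no normalisation of $\lambda_1$ converges to the Tracy--Widom law. Part (i) applies to every non-constant trigonometric polynomial, so Theorem~\ref{thm:edge} gives the following.

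\begin{corr}[Finitely many Miwa times]\label{cor:poly}
Let $\gamma\ne0$ be any finitely supported complex sequence. Let $b=\max D$, write $b-D(\phi)\sim d_j(\phi-\phi_j)^{2m_j}$ at the points $\phi_j$ where $D=b$, and let $m=\min_jm_j$. Then for $s\neq0$,
\[
\lim_{\theta\to\infty}\P_\theta\big[\lambda_1\le b\theta+s\theta^{\frac1{2m+1}}\big]=\prod_{j:\,m_j=m}F_{2m+1}\big(s\,d_j^{-\frac1{2m+1}}\big)\prod_{j:\,m_j>m}\mathbf 1_{s>0}.
\]
\end{corr}

When there are $n$ peaks with equal $m_j$ and $d_j$, the limiting process is a union of $n$ independent copies of one Airy ensemble. Such a union is $\alpha$-determinantal with $\alpha=-1/n$~\cite{ST}, which confirms the conjecture of~\cite{Wal}. Peaks of different orders produce an atom. For instance, if $D=\frac12-(1-\cos\phi)(1+\cos\phi)^2$, then $(\lambda_1-\theta/2)/(2\theta)^{1/3}$ converges to the positive part of a Tracy--Widom variable.

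The question on non-integer orders in~\cite{BBW} concerns the two families of \emph{minimal measures}, with coefficients
\[
\gamma^{\mathrm a}_r=\frac{(-1)^{r+1}}r\frac{\binom{2m}{m+r}}{\binom{2m}{m-1}},\qquad\qquad
\gamma^{\mathrm s}_{2r-1}=\frac{(-1)^{r+1}}{(2r-1)^2}\frac{\binom{2m-1}{m-r}}{\binom{2m-1}{m-1}},\quad\gamma^{\mathrm s}_{2r}=0 .
\]
We continue the binomial coefficients using the Gamma function. At $m=0$ the first family becomes $\gamma_r=r^{-2}$.

\begin{corr}[Minimal measures of real order]\label{cor:min}
For every real $m>0$, both families satisfy~\eqref{eq:bbw}, with
\[
b^{\mathrm a}=\frac{m+1}m,\quad d^{\mathrm a}=\binom{2m}{m-1}^{-1},\qquad
b^{\mathrm s}=\frac{\int_0^{\pi/2}(2\sin\phi)^{2m-1}d\phi}{\binom{2m-1}{m-1}},\quad d^{\mathrm s}=\frac{4^{m-1}}{m\binom{2m-1}{m-1}} .
\]
For $\gamma_r=r^{-2}$, we have $\P_\theta[\lambda_1\le2\theta\log(2\theta)+2\theta s]\to F_1(s)$.
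\end{corr}

\begin{proof}[Proof for $m>0$]
The classical integral $\int_0^\pi(2\sin x)^\nu e^{ikx}dx=\pi e^{i\pi k/2}\binom{\nu}{(\nu+k)/2}$, valid for $\nu>-1$, identifies the symbols on $(0,\pi)$:
\[
D^{\mathrm a}(\phi)=b^{\mathrm a}-d^{\mathrm a}\big(2\sin\tfrac\phi2\big)^{2m},\qquad (D^{\mathrm s})'(\phi)=-(2\sin\phi)^{2m-1}\Big/\tbinom{2m-1}{m-1},\quad D^{\mathrm s}(\tfrac\pi2)=0 .
\]
Both satisfy Proposition~\ref{prop:rough}(i), so Theorem~\ref{thm:edge} applies.
\end{proof}

The case $m=0$ is proved in Section~\ref{sec:zero}.

\section{Formulation in terms of Hankel operators}\label{sec:hankel}

\subsection{The determinantal point process}

Let $G(\phi)=\int_0^\phi D$, which is periodic, and define the multivariate Bessel functions
\[
J_n=\frac1{2\pi}\int_\T e^{i(n\phi-\theta G(\phi))}d\phi .
\]
By Okounkov's theorem~\cite{Ok} (see also~\cite[Appendix~A]{BBW}), the points $X_i=\lambda_i-i+1$ form a determinantal process on $\Z$ with kernel $\sum_{i\ge0}J_{k+i}\overline{J_{l+i}}$. The statement passes from finitely supported to general $\gamma$ by truncation. Indeed, the laws converge in total variation by the Cauchy identity and Scheff\'e's lemma, and the sequences $J$ converge in $\ell^2$ up to a constant phase. Scheff\'e's lemma also shows that $\P_\theta$ is continuous in $\theta$.

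For an integer $\ell$, let $N_\ell=\#\{i:X_i>\ell\}$ and let $H=(J_{\ell+1+i+k})_{i,k\ge0}$. The kernel restricted to $\Z_{>\ell}$ is $HH^*$. For any sequence $c$, write
\[
\|c\|_\ell^2=\sum_{n>\ell}(n-\ell)|c_n|^2 .
\]
Then $\E N_\ell=\|H\|_\HS^2=\|J\|_\ell^2$, which is finite because $G$, and hence $e^{-i\theta G}$, lies in the Sobolev space $H^{1/2}$. For $f:\Z_{>\ell}\to[0,1]$ we have the standard formulas~\cite{Sos}
\begin{equation}\label{eq:dpp}
\E\prod_{X_i>\ell}(1-f(X_i))=\det(1-H^*fH),\qquad\|J\|_\ell^2\le-\log\P_\theta[\lambda_1\le\ell],\qquad\mathrm{Var}\,N_\ell\le\E N_\ell .
\end{equation}

\paragraph*{Continuum limit} For a function $A$, let $H_s[A]$ be the operator on $L^2(0,\infty)$ with kernel $A(s+x+y)$. Given a scale $a\to\infty$, we identify $\ell^2(\Z_{\ge0})$ isometrically with the step functions of mesh $1/a$. A Hankel matrix $(c_{\ell+1+i+k})$ then has kernel $a\,c_{\ell+1+\lfloor ax\rfloor+\lfloor ay\rfloor}$. Suppose that $A$ is continuous and that
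\begin{equation}\label{eq:disc}
a\,c_n-A\Big(\frac{n-B}a\Big)\to0\ \text{ uniformly for bounded }\frac{n-B}a,\qquad\lim_{L\to\infty}\limsup_{\theta\to\infty}\|c\|_{\lfloor B+La\rfloor}=0 .
\end{equation}
Then for $\ell=\lfloor B+sa\rfloor$ the matrix converges to $H_s[A]$ in Hilbert--Schmidt norm. This is because the kernels converge uniformly on bounded sets, and their tails are uniformly small in $L^2$.

The next lemma detects when many particles lie above a given level.

\begin{lem}\label{lem:many}
Let $a\to\infty$ and $\phi_0\in\T$. Suppose that along a sequence of values of $\theta$,
\[
u_\theta(p):=\exp\Big(i\int_0^{p/a}\big(B-\theta D(\phi_0+\phi)\big)d\phi\Big)\to u(p)\qquad\text{for all }p\in\R .
\]
If $u$ is uniformly continuous, then $\|J\|_{\lfloor B-La\rfloor}\to\infty$ for all large $L$. If $u\equiv1$, this holds for all $L>0$.
\end{lem}

\begin{proof}
Take a Schwartz function $\chi$ with $\hat\chi(0)=1$, $|\hat\chi|\le1$ and $\hat\chi$ supported in $[-\frac12,\frac12]$. Put $\chi_L=L\chi(L\,\cdot)$. Up to a constant phase, $u_\theta(p)=\sum_nJ_ne^{-in\phi_0}e^{-i(n-B)p/a}$. By Parseval's identity,
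\[
\int_{-\pi a}^{\pi a}|\chi_L*u_\theta|^2\le2\pi a\sum_{|n-B|\le La/2}|J_n|^2\le\frac{4\pi}L\|J\|^2_{\lfloor B-La\rfloor}.
\]
For the stated values of $L$ we have $|\chi_L*u|\ge\frac12$ on $\R$. The left side therefore diverges by Fatou's lemma.
\end{proof}

\subsection{An area integral and a sum rule}

On the half-cylinder $\mathcal C=\T\times(0,\infty)$, define
\begin{align*}
E_n(x,y)&=\exp\Big[in(x+iy)-i\theta G(x)+\frac\theta2\big(G(x+y)-G(x-y)\big)\Big],\\
\Delta(x,y)&=D(x)-\frac{1-i}2D(x+y)-\frac{1+i}2D(x-y).
\end{align*}
Direct computation gives $(\partial_x+i\partial_y)E_n=-i\theta\Delta E_n$, and
\[
|\Delta|^2=\frac12\sum_\pm\big(D(x\pm y)-D(x)\big)^2,\qquad|E_n|^2=\exp\Big[-\int_{x-y}^{x+y}(n-\theta D)\Big].
\]

\begin{lem}[Area integral]\label{lem:area}
Let $D\in L^2$. For measurable $Y\subset\mathcal C$ and $n\ge1$, set $J_n^Y=\frac\theta{2\pi}\iint_Y\Delta E_n$. Then $J_n=J_n^{\mathcal C}$, and for $\ell\ge0$
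\[
\|J^Y\|_\ell^2\le\frac{\theta^2}{4\pi}\iint_Y|\Delta|^2|E_\ell|^2 .
\]
\end{lem}

\begin{proof}
The function $E_n$ is absolutely continuous on horizontal and vertical lines, periodic in $x$, and exponentially decaying in $y$. Hence $\iint_{\mathcal C}(\partial_x+i\partial_y)E_n=-i\int_\T E_n(x,0)dx=-2\pi iJ_n$, which is the first claim. Next, $E_{\ell+k}=E_\ell\,e^{ik(x+iy)}$. The functions $e^{ik(x+iy)}$, $k\ge1$, are orthogonal in $L^2(\mathcal C)$ with squared norms $\pi/k$. The second claim is Bessel's inequality.
\end{proof}

The following identity will give a bound in the opposite direction. Similar expansions for circle homeomorphisms occur in the theory of Grunsky operators and of the Weil--Petersson class, see for instance~\cite{Shen,FVW}.

\begin{lem}[Sum rule]\label{lem:sum}
Let $D$ be bounded and $b_*>\sup D$. Let $\psi$ be the inverse of $\eta(x)=x-G(x)/b_*$, and let $\nu_n$ be the expectation of $N_n$ at $\theta=n/b_*$. For $0<h<2\pi$,
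\[
\Lambda(h):=\frac1{2\pi}\int_0^{2\pi}\bigg[\log\frac{\sin\frac12(\psi(t+h)-\psi(t))}{\sin\frac h2}-\log\psi'(t)\bigg]dt=2\sum_{n\ge1}\frac{1-\cos nh}{n^2}\,\nu_n .
\]
\end{lem}

\begin{proof}
The map $\eta$ is a bi-Lipschitz homeomorphism of $\T$. For $n\ge1$, let $c_{n,k}=\frac1{2\pi}\int_\T e^{i(n\eta(x)+kx)}dx$, which is $J_{n+k}$ at $\theta=n/b_*$. Thus $\nu_n=\sum_{k>0}k|c_{n,k}|^2$. Parseval's identity gives $\sum_kk|c_{n,k}|^2=-n$, so
\[
\sum_{k\in\Z}|k|\,|c_{n,k}|^2=n+2\nu_n .
\]
The substitution $t=\eta(x)$ and an integration by parts give $\frac1{2\pi}\int_\T e^{i(k\psi(t)+nt)}dt=-\frac knc_{n,k}$. Therefore the function $h\mapsto\frac1{2\pi}\int_\T\cos k(\psi(t+h)-\psi(t))\,dt$ has $n$th Fourier coefficient $\frac{k^2}{2n^2}(|c_{n,k}|^2+|c_{n,-k}|^2)$.

Now use $\log|2\sin\frac x2|=-\sum_{k\ge1}\frac1k\cos kx$. With $x=\psi(t+h)-\psi(t)$, this series converges in $L^2(dt\,dh)$ since $\psi$ is bi-Lipschitz. So $\Lambda$ extends to an even function on $\T$ whose $n$th Fourier coefficient is
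\[
-\frac{n+2\nu_n}{2n^2}+\frac1{2n}=-\frac{\nu_n}{n^2}.
\]
By Lebesgue's differentiation theorem and bounded convergence, $\Lambda$ is continuous with $\Lambda(0)=0$. Its non-constant coefficients have one sign, so Fej\'er's theorem at $h=0$ shows that they are summable. The identity follows.
\end{proof}

\section{Asymptotic analysis at regular peaks}\label{sec:asymptotics}

In this section $D$ has regular peaks. The letters $c,C$ denote positive constants independent of $\theta$ and of the cut-offs $M,L$ unless a subscript indicates otherwise. The notation $\asymp$ means that a ratio lies between two such constants.

\subsection{Estimates away from the peaks}

Put $\tau_j(r)=\theta rR_j(r)$. Then $\tau_j(1/a_j)=1$ and $\tau_j(r)/r$ is increasing. Also $a_j\to\infty$ and $a_j=o(\theta)$. By Potter's bounds~\cite[Theorem~1.5.6]{BGT}, there is $\mu>0$ such that
\begin{equation}\label{eq:potter}
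c\,(r'/r)^\mu\le R_j(r')/R_j(r)\le C(r'/r)^{1/\mu}\qquad\text{for }0<r\le r'\le10 .
\end{equation}
Let $S(x,y)=\frac12\int_{x-y}^{x+y}V$, so that $|E_n|=e^{-\theta S-(n-b\theta)y}$. Given $x$, let $\phi_j$ be the nearest peak and write $\delta=\delta(x)$. Definition~\ref{def:peaks} and~\eqref{eq:potter} give
\begin{gather}
V(x')\asymp R_j(\delta)\qquad\text{for }|x'-x|\le\delta/2,\label{eq:g1}\\
|\Delta|\le CR_j(\delta+y)\ \text{ and }\ S\ge cyR_j(\delta+y)\quad\text{for }y\le1,\qquad S\ge cy\quad\text{for }y\ge1.\label{eq:g2}
\end{gather}
For the lower bounds on $S$ when $y>\delta/2$, note that half of $[x-y,x+y]$ lies at distance at least $c\min(y,1)$ from $Z$.

For fixed $M$ and large $\theta$, define disjoint \emph{central boxes} and the \emph{outer region} by
\[
\square_j=\{|x-\phi_j|<M/a_j,\ 0<y<M/a_j\},\qquad\mathcal O=\mathcal C\setminus\bigcup_j\square_j .
\]
If $M\ge1$, then~\eqref{eq:potter} and~\eqref{eq:g2} give
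\begin{equation}\label{eq:outer}
\theta S\ge cM^\mu a_jy\qquad\text{on }\mathcal O .
\end{equation}
Finally, let
\[
\mathcal E(\theta,M)=\theta^2\iint_{\mathcal O}|\Delta|^2e^{-\theta S},\qquad Q^*(\theta)=\sup_{\theta'\le\theta}Q(\theta',0).
\]
For $M=0$ there are no boxes, and we allow all $\theta>0$. Note that $Q^*(\theta)\le C\theta^2$.

\begin{lem}\label{lem:energy}
For all $\theta>0$ we have $Q(\theta,0)\le Q(\theta,M)+CM^2$ and $\mathcal E(\theta,0)\le C(1+Q^*(\theta))$. If~\eqref{eq:Q} holds, then $\lim_{M\to\infty}\limsup_{\theta\to\infty}\mathcal E(\theta,M)=0$.
\end{lem}

\begin{proof}
By~\eqref{eq:g1} and the monotonicity of $\tau_j(r)/r$,
\[
Q(\theta,0)-Q(\theta,M)\le C\theta^2\int_{\theta V\delta<M}V^2\delta\,dx\le C\sum_j\int_{\tau_j(r)\le CM}\tau_j(r)^2\frac{dr}r\le CM^2 .
\]
To bound $\mathcal E$, we split $\mathcal O$ into three parts.

Where $y\le\delta/2$, we have $S\ge cV(x)y$ and $\theta V(x)\delta\ge cM$. Sorting the points according to the integer $k=\lceil\theta V(x)y\rceil$ bounds the contribution of this part by $C\sum_{k\ge1}k^2e^{-ck}Q(\theta/k,cM/k)$.

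Where $\delta/2<y\le1$, the variable $x$ ranges over a set of length at most $4y$ near each peak, and $y\ge M/(2a_j)$. By~\eqref{eq:g2} the contribution is at most
\[
C\sum_j\int_{M/(2a_j)}^\infty\tau_j(y)^2e^{-c\tau_j(y)}\frac{dy}y\le C\int_{M/2}^\infty\min(t^2,t^{-1})\frac{dt}t\le\frac C{1+M}.
\]
Here we used that $\tau_j(y)\le a_jy$ for $y\le1/a_j$, with the reverse inequality for $y\ge1/a_j$.

The part $y\ge1$ contributes at most $C\theta e^{-c\theta}$. Altogether,
\[
\mathcal E(\theta,M)\le C\sum_{k\ge1}k^2e^{-ck}Q(\theta/k,cM/k)+\frac C{1+M}+C\theta e^{-c\theta}.
\]
Taking $M=0$ gives the second claim. Under~\eqref{eq:Q}, the first claim shows that $Q^*$ is bounded. The last claim then follows by dominated convergence in $k$.
\end{proof}

\subsection{Asymptotic edge fluctuations}

\begin{lem}\label{lem:bessel}
Assume~\eqref{eq:Q}. Let $\ell=\lfloor b\theta+sa\rfloor$, where $s$ is real, and positive if some $\sigma_j$ vanishes. Then $\|J-\tilde J\|_\ell\to0$, where
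\[
\tilde J_n=\sum_{j:\,\sigma_j>0}e^{i(n\phi_j-\theta G(\phi_j))}\,\frac1{a_j}\Ai_{2m_j+1}\Big(\frac{n-b\theta}{a_j}\Big).
\]
\end{lem}

\begin{proof}
Take $M$ large. By~\eqref{eq:outer} and the assumption on $s$, we have $|E_n|\le e^{-\theta S/2}$ on $\mathcal O$ for all $n\ge\ell$. On $\square_j$ we have $\theta|\Delta|\le C_Ma_j$ and $S\geq0$. Lemma~\ref{lem:area} therefore gives
\begin{equation}\label{eq:split}
\|J^{\mathcal O}\|_\ell^2\le\mathcal E(\theta,M),\qquad\|J^{\square_j}\|_{\ell'}^2\le\frac{C_Ma_j}{\ell'-b\theta}\quad\text{for integers }\ell'>b\theta .
\end{equation}

\emph{Tails.} Let $\ell'=\lceil b\theta+La\rceil$. Letting $\theta$, then $L$, then $M$ tend to infinity in~\eqref{eq:split}, Lemma~\ref{lem:energy} shows that $\lim_L\limsup_\theta\|J\|_{\ell'}=0$. The same holds for $\tilde J$, since $\Ai_{2m+1}(x)=O(x^{-2})$ as $x\to+\infty$ by~\eqref{eq:aitail}. For large $L$, the terms with $n>b\theta+3La$ contribute at most $2\|J-\tilde J\|_{\ell'}^2$ to $\|J-\tilde J\|_\ell^2$. It thus suffices to treat the terms with $\ell<n\le b\theta+3La$, for fixed $L$.

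\emph{Central boxes.} If $\sigma_j=0$, then $\|J^{\square_j}\|_\ell\to0$ by~\eqref{eq:split}. If $\sigma_j>0$, we integrate $(\partial_x+i\partial_y)E_n$ over $\square_j$. By~\eqref{eq:outer}, the top and the two sides contribute $O(M^{-\mu}/a_j)$ to $J_n^{\square_j}$. With $x=(n-b\theta)/a_j$, the base contributes
\[
\frac{e^{i(n\phi_j-\theta G(\phi_j))}}{2\pi a_j}\int_{-M}^M\exp\Big(ixp+i\int_0^p\frac{V(\phi_j+p'/a_j)}{R_j(1/a_j)}dp'\Big)dp .
\]
The inner integrand is bounded and tends to $|p'|^{2m_j}$. So, as $\theta\to\infty$ and then $M\to\infty$, the integral over $p$ tends to $2\pi\Ai_{2m_j+1}(x)$, uniformly for bounded $x$.

There are $O(a)$ values of $n$ under consideration, each with weight $O(a)$, so errors of size $o(1/a)$ are negligible. The remaining term $J^{\mathcal O}$ is negligible by~\eqref{eq:split} and Lemma~\ref{lem:energy}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:edge}(i)]
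Take $s,\ell$ as in Lemma~\ref{lem:bessel}. Up to an error tending to zero in Hilbert--Schmidt norm,
\[
H=\sum_{j:\,\sigma_j>0}\omega_jU_jT_jU_j,\qquad|\omega_j|=1,\quad U_j=\mathrm{diag}(e^{ik\phi_j})_{k\ge0}.
\]
Here $T_j$ is the real Hankel matrix built from the sequence $a_j^{-1}\Ai_{2m_j+1}((n-b\theta)/a_j)$. By~\eqref{eq:disc}, it converges in Hilbert--Schmidt norm to $\mathsf T_j=H_s[\sigma_j^{-1}\Ai_{2m_j+1}(\cdot/\sigma_j)]$.

For $j\ne k$, the operator $U_j^*U_k$ is multiplication by $e^{i(\phi_k-\phi_j)\lfloor ax\rfloor}$, so it tends weakly to zero. If a bounded family tending weakly to zero is placed between two families converging in Hilbert--Schmidt norm, the product tends to zero in trace norm. This follows by finite-rank approximation.

Let $f:(s,\infty)\to[0,1]$ be a step function with finitely many steps, and let $f_\theta(n)=f((n-b\theta)/a)$. Then $f_\theta$ converges strongly to multiplication by $f(s+\cdot)$ and commutes with each $U_j$. Put $Y_j=U_j^*T_jf_\theta T_jU_j$. The previous paragraph shows that, in trace norm,
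\[
H^*f_\theta H-\sum_jY_j\to0,\qquad Y_jY_k\to0\quad(j\ne k).
\]
Consequently
\[
\det(1-H^*f_\theta H)=\prod_j\det(1-Y_j)+o(1)\to\prod_{j:\,\sigma_j>0}\det\big(1-\mathsf T_jf(s+\cdot)\mathsf T_j\big).
\]
The right side is the generating functional on $(s,\infty)$ of the union of the independent processes $\sigma_j\xi^{(j)}$. By~\eqref{eq:dpp}, the numbers of rescaled particles above any finite set of levels greater than $s$ converge jointly in law. A level is at least the $i$th largest particle exactly when fewer than $i$ particles lie above it. This proves the theorem when all $\sigma_j$ are positive.

If some $\sigma_j=0$, we must also show that the number of particles above any negative level tends to infinity in probability. Apply Lemma~\ref{lem:many} with $B=b\theta$ and $\phi_0=\phi_j$. The phase of $u_\theta(p)$ is $O(|p|a_j/a)$, so $u\equiv1$ and the expected number diverges. The variance bound in~\eqref{eq:dpp} concludes the proof.
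\end{proof}

\subsection{Necessity of the roughness condition}

\begin{proof}[Proof of Theorem~\ref{thm:edge}(ii)]
We assume tightness and prove~\eqref{eq:Q}. All the $a_j$ are comparable, so we may take $a=a_1$. Then $a$ increases with $\theta$ and $a/\theta$ decreases. Fix a large $L$. We apply Lemma~\ref{lem:sum} with
\[
b_*=b+La/\theta,\qquad h=h_0/\theta,
\]
where $h_0$ is a constant, independent of $L$, chosen below. Throughout, $\theta$ is large in terms of $L$.

\emph{Upper bound on $\Lambda$.} Let $\theta_n=n/b_*$. The weights $(1-\cos nh)/n^2$ are at most $h^2/2$, and their sum is at most $\pi h/2$.

There are $O(\theta/\sqrt L)$ indices with $\theta_n\le\theta/\sqrt L$. For these, $n\ge b\theta_n$, so Lemmas~\ref{lem:area} and~\ref{lem:energy} give $\nu_n\le\mathcal E(\theta_n,0)\le C(1+Q^*(\theta))$.

For the other indices, the monotonicity properties of $a$ give
\[
n-b\theta_n=La(\theta)\theta_n/\theta\ge\sqrt L\,a(\theta_n).
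\]
By tightness and~\eqref{eq:dpp}, these $\nu_n$ are uniformly small when $L$ is large. Hence
\begin{equation}\label{eq:upper}
\Lambda(h)\le\eps_L\,(1+Q^*(\theta))\,h,\qquad\text{where }\eps_L\to0\text{ as }L\to\infty .
\end{equation}

\emph{Lower bound on $\Lambda$.} Let $\psi_h(t)=\psi(t+h)-\psi(t)$. We have $\int_0^{2\pi}\psi_h=2\pi h$. Also $\max\psi_h\to0$, because $\eta'\ge V/b_*$. Write $\langle\cdot\rangle_t$ for the average over $[t,t+h]$, and set
\[
g(t)=\log\langle\psi'\rangle_t-\langle\log\psi'\rangle_t\ge0 .
\]
Since $\log\big(\sin\frac{\psi_h}2/\sin\frac h2\big)\ge\log(\psi_h/h)-C\psi_h^2$, we obtain
\begin{equation}\label{eq:gap}
\int_0^{2\pi}g\le2\pi\Lambda(h)+o(h).
\end{equation}

With $X=\psi'/\langle\psi'\rangle_t$, we have $g(t)=\langle X-1-\log X\rangle_t$. Suppose that $\eta'$ varies by at most a fixed factor on $I_t=[\psi(t),\psi(t+h)]$. Then $g(t)$ is at least a constant times the variance of $X$. We write this variance as a double integral and change variables from $t$ to $x$, using $\eta'=(b_*-D)/b_*$. This gives
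\begin{equation}\label{eq:var}
g(t)\ge\frac c{h^2}\iint_{I_t\times I_t}\big(D(x)-D(x')\big)^2dx\,dx' .
\end{equation}

If $V(x)<La/\theta$, then~\eqref{eq:potter} and~\eqref{eq:g1} give $\delta(x)\le C_L/a$, and so $\theta V\delta\le C_L$. Choose $M=M_L$ larger than this bound, and let $(x,y)$ lie in the domain of integration of $Q(\theta,M)$. Then $V(x)\ge La/\theta$, so $\eta'\asymp V(x)$ on $[x-\delta/2,x+\delta/2]$, with constants independent of $L$.

In particular $|\eta(x+y)-\eta(x)|\le C/\theta$, and we fix $h_0$ so that this is at most $h/2$. Also $|\eta(x\pm\delta/2)-\eta(x)|\ge cM/\theta\ge h$, after increasing $M_L$ if necessary. Thus the set of $t$ for which $I_t$ contains both $x$ and $x+y$ has measure at least $h/2$. For each such $t$, the interval $I_t$ lies in $[x-\delta/2,x+\delta/2]$, so~\eqref{eq:var} holds. By Fubini's theorem,
\[
\int_0^{2\pi}g\ge\frac c{h\theta^2}\,Q(\theta,M_L)\ge c\,h\,Q(\theta,M_L).
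\]

\emph{Conclusion.} Combining this with~\eqref{eq:upper} and~\eqref{eq:gap} yields, for some $\eps_L'\to0$ and all large $\theta$,
\begin{equation}\label{eq:boot}
Q(\theta,M_L)\le\eps_L'\,(1+Q^*(\theta)).
\end{equation}
Fix one $L$ with $\eps_L'\le\frac12$. By Lemma~\ref{lem:energy}, $Q(\theta,0)\le\frac12Q^*(\theta)+C_L$ for all large $\theta$, so $Q^*$ is bounded. Now let $L\to\infty$ in~\eqref{eq:boot}. As $Q$ is non-increasing in $M$, this proves~\eqref{eq:Q}.
\end{proof}

\subsection{Checking the roughness condition}\label{sec:rough}

\begin{proof}[Proof of Proposition~\ref{prop:rough}]
(i) Fix a small $\delta_0$. Where $\delta(x)\le\delta_0$, we have $|D(x+y)-D(x)|\le CV(x)|y|/\delta$. This region contributes to $Q(\theta,M)$ at most
\[
C\int_{\theta V\delta\ge M}\frac{dx}{\theta V\delta^2}\le C\sum_j\int_{\tau_j(r)\ge cM}\frac{dr}{r\tau_j(r)}\le\frac CM .
\]
Elsewhere $|y|\le C/\theta$. Since $D$ has bounded variation, $\int_\T|D(x+y)-D(x)|dx\le C|y|$. Uniform continuity then gives $\int_\T(D(x+y)-D(x))^2dx=o(|y|)$, so this region contributes $o(1)$.

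(ii) Let $x_k=e^{-\sqrt k}$. Choose $V$ even and continuous, smooth, positive and non-decreasing on $(0,\pi]$, with $V=x_k^2$ on $[x_{k+1}+e^{-k},x_k]$ for all large $k$. Then $V(\phi)\sim\phi^2$. Let $b$ be the mean of $V$ and $D=b-V$.

Just to the right of $x_{k+1}$, the function $V$ makes a step of relative size $\asymp k^{-1/2}$ and width $e^{-k}$. Suppose that $2\log\theta\le k\le\frac1{16}(\log\theta)^2$. The wavelength $v=1/(\theta x_{k+1}^2)$ is then much larger than $e^{-k}$ and much smaller than $x_k-x_{k+1}$. Moreover $\theta V\delta\ge c\theta^{1/4}$ near $x_{k+1}$. So the rectangle $x\in[x_{k+1}-v/4,x_{k+1}]$, $y\in[v/2,v]$ contributes at least $c/k$ to $Q(\theta,M)$. These rectangles are disjoint. Summing over $k$ gives $Q(\theta,M)\ge c\log\log\theta$ for each fixed $M$ and all large $\theta$.
\end{proof}

\section{Classification of the limit laws}\label{sec:classification}

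In this section $\gamma$ is real, and $D$ is finite and non-increasing on $(0,\pi]$.

\subsection{Rescaled symbols}

Let $\mathcal W$ be the set of non-decreasing functions $(0,\infty)\to[-\infty,\infty]$, identified when equal almost everywhere. With almost everywhere convergence, it is a compact metrisable space by Helly's theorem. Let $p_*(W)=\sup\{p:W(p)<\infty\}$, with $\sup\emptyset=0$, and write $W_-=\max(-W,0)$. If $W_-$ is integrable and $\sup W=+\infty$, define
\[
A_W(x)=\frac1\pi\int_0^{p_*}\cos\Big(xp+\int_0^pW\Big)dp .
\]
By van der Corput's lemma for a monotone derivative, an interval on which $W\ge T>-x$ contributes $O(1/(T+x))$. So $A_W$ is well defined and continuous. As a distribution, it is the inverse Fourier transform of $\mathbf 1_{|p|<p_*}\exp(i\sgn(p)\int_0^{|p|}W)$. Hence it determines $W$.

Given $a(\theta)$ and $B(\theta)$, the \emph{rescaled symbol} is
\[
W_\theta(p)=\frac{B-\theta D(p/a)}a\quad\text{for }p\le\pi a,\qquad W_\theta(p)=+\infty\quad\text{for }p>\pi a .
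\]
We have the exact relation $aJ_n=A_{W_\theta}((n-B)/a)$.

\begin{lem}\label{lem:local}
Suppose that $W_k\to W$ in $\mathcal W$ and $\lim_{L\to\infty}\limsup_k\int_0^\infty(W_k+L)_-=0$. Then $W_k\to W$ in $L^1(0,p)$ for each $p<p_*(W)$. If moreover $W$ and the $W_k$ are unbounded above, then $A_{W_k}\to A_W$ locally uniformly.
\end{lem}

\begin{proof}
On $(0,p)$ the $W_k$ are eventually bounded above, and their negative parts are uniformly integrable. This gives the first claim. For the second, suppose first that $p_*=\infty$. We use the first claim on $(0,p)$ and van der Corput's bound beyond $p$, where $W(p)$ is large. If $p_*<\infty$, we use the first claim up to $p_*-\eps$, van der Corput's bound beyond $p_*+\eps$, and the trivial bound in between.
\end{proof}

The hypothesis on negative parts will come from the next lemma.

\begin{lem}\label{lem:nehari}
If $\|J\|_\ell\le\eps$ with $0<\eps\le\frac14$, then $\int_0^\pi(\theta D-\ell)_+\le C\eps$ for an absolute constant $C$.
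\end{lem}

\begin{proof}
Let $\Sigma(\phi)=\ell\phi-\theta G(\phi)$. The matrix $H$ is the Hankel matrix of the negative Fourier coefficients of $e^{i\Sigma}$, and $\|H\|\le\eps$. By Nehari's theorem~\cite[Chapter~IV]{Gar}, $e^{i\Sigma}$ is within uniform distance $\eps$ of $H^\infty$. Since $e^{i\Sigma}$ is continuous, Fej\'er means give a polynomial $P$ with $|P(e^{i\phi})-e^{i\Sigma(\phi)}|\le2\eps$.

Factor $P=\mathcal B\,e^{v+i\tilde v}$ on the circle. Here $\mathcal B$ is a finite Blaschke product, $v=\log|P|=O(\eps)$, and $\tilde v$ is the conjugate function of $v$. Then $\Sigma=\arg\mathcal B+\tilde v+O(\eps)$ for a continuous branch of the argument.

The function $\arg\mathcal B$ is non-decreasing, and $\|\tilde v\|_{\mathrm{BMO}}\le C\|v\|_\infty$~\cite[Chapter~VI]{Gar}. So for $0<\phi\le\pi$, the mean of $\Sigma$ on $[0,\phi]$ minus its mean on $[-\phi,0]$ is at least $-C\eps$. As $\Sigma$ is odd, and convex on $[0,\pi]$, this difference is at most $\Sigma(\phi)$. Finally, $\min_{[0,\pi]}\Sigma=-\int_0^\pi(\theta D-\ell)_+$.
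\end{proof}

\subsection{Domains of attraction}

We use the following classical result~\cite[Sections~1.1 and~1.2]{dHF}. Let $u$ be non-decreasing. Suppose that, for some functions $\alpha>0$ and $\beta$, the ratio $(u(xy)-\beta(y))/\alpha(y)$ converges as $y\to\infty$ to a finite non-constant function of $x>0$, at the continuity points of the latter. Then the limit is
\begin{equation}\label{eq:dehaan}
c_1\frac{x^\rho-1}\rho+c_2\qquad\text{for some }c_1>0\text{ and }c_2,\rho\in\R,
\end{equation}
read as $c_1\log x+c_2$ when $\rho=0$. If $\rho<0$, then $u(\infty)$ is finite and $(u(\infty)-u(xy))/\alpha(y)\to c_1x^\rho/|\rho|$.

\begin{proof}[Proof of Theorem~\ref{thm:domain}]
The ``if'' part of (ii) follows from Theorem~\ref{thm:edge}(i). That every $m\ge0$ occurs follows from Corollary~\ref{cor:min}. For the other statements, assume~\eqref{eq:conv} with $F$ continuous and positive.

Since $\lambda_1$ is an integer and $F$ is continuous, $a\to\infty$. We may also assume that $a$ and $B$ are continuous for large $\theta$. To see this, average the quantile function of $\lambda_1$ over $[\frac14,\frac12]$ and over $[\frac12,\frac34]$. These two averages are continuous in $\theta$. Redefine $a,B$ so that the two averages for $(\lambda_1-B)/a$ equal those for $F$. This changes $a$ and $B$ by $o(a)$.

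Let $\Omega\subset\mathcal W$ be the set of limit points of $W_\theta$ as $\theta\to\infty$. As the limit set of a continuous curve in a compact metric space, $\Omega$ is non-empty and connected.

\paragraph*{(a) Every limit point gives the law $F$} By~\eqref{eq:dpp},
\begin{equation}\label{eq:tight}
\limsup_{\theta\to\infty}\|J\|^2_{\lfloor B+sa\rfloor}\le-\log F(s)<\infty\qquad\text{for all }s .
\end{equation}
Lemma~\ref{lem:nehari} then gives
\begin{equation}\label{eq:neg}
\lim_{L\to\infty}\limsup_{\theta\to\infty}\int_0^\infty(W_\theta+L)_-=0 .
\end{equation}
By Fatou's lemma, $\int_0^\infty(W+L)_-\to0$ uniformly over $W\in\Omega$ as well.

Let $W\in\Omega$, and work along a sequence with $W_\theta\to W$. Suppose that $W$ is bounded above. By Lemma~\ref{lem:local}, the functions $u_\theta$ of Lemma~\ref{lem:many}, with $\phi_0=0$, converge to $\exp(i\sgn(p)\int_0^{|p|}W)$. This function is uniformly continuous, so Lemma~\ref{lem:many} contradicts~\eqref{eq:tight}. Hence $\sup W=+\infty$.

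Lemma~\ref{lem:local} and~\eqref{eq:tight} now verify~\eqref{eq:disc} with $c=J$ and $A=A_W$. Therefore, for all $W\in\Omega$ and $s\in\R$, we have $\|H_s[A_W]\|\le1$ and
\begin{equation}\label{eq:FW}
F(s)=\det(1-H_s[A_W]^2),\qquad\int_s^\infty(x-s)A_W(x)^2dx\le-\log F(s).
\end{equation}

\paragraph*{(b) There is only one limit point} By~\eqref{eq:FW}, $\|(1-H_s[A_W]^2)^{-1}\|\le1/F(s)$. So Lemma~\ref{lem:q} in Appendix~\ref{sec:q} applies to $A_W$. It provides a continuous real function $q_W$ which determines $A_W$ and satisfies $q_W^2=-(\log F)''$.

Fix $s$. By Lemma~\ref{lem:local}, $W\mapsto A_W$ is continuous on $\Omega$ for locally uniform convergence. By~\eqref{eq:FW}, the tails $\int_L^\infty(x-L)A_W^2$ tend to zero uniformly on $\Omega$. Hence $A_W(s+\cdot)\in L^2(0,\infty)$ and $H_s[A_W]$ depend continuously on $W$, and formula~\eqref{eq:q} shows that $q_W(s)$ does too.

The square of $q_W(s)$ is constant on the connected set $\Omega$, so $q_W(s)$ is itself constant. This holds for every $s$. Thus $\Omega$ is a single point $W$, and $W_\theta\to W$.

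\paragraph*{(c) The limit is finite} We have $p_*=p_*(W)>0$, since otherwise $A_W=0$ and $F\equiv1$. Suppose that $p_*<\infty$. For two parameters $\theta,\theta'$, put $t=\theta'/\theta$ and $\sigma=a(\theta)/a(\theta')$. By the definition of the rescaled symbol,
\begin{equation}\label{eq:scaling}
W_{\theta'}(p_2)-W_{\theta'}(p_1)=t\sigma\big(W_\theta(\sigma p_2)-W_\theta(\sigma p_1)\big).
\end{equation}
Exchanging $\theta$ and $\theta'$ if necessary, choose a sequence of pairs tending to infinity along which $t\in\{\frac12,2\}$ is constant and $\sigma\to\sigma_*\le1$.

If $\sigma_*<1$, take $p_1<p_*<p_2$ with $\sigma_*p_2<p_*$. The left side of~\eqref{eq:scaling} tends to $+\infty$. On the right side, $W_\theta(\sigma p_2)$ is bounded above. So is $-\sigma W_\theta(\sigma p_1)\le p_1^{-1}\int_0^{\sigma p_1}(W_\theta)_-$, by~\eqref{eq:neg}. This is a contradiction.

If $\sigma_*=1$, then~\eqref{eq:scaling} and $t\ne1$ force $W$ to equal a constant $w$ on $(0,p_*)$. Then $A_W(x)=\frac{\sin p_*(x+w)}{\pi(x+w)}$, and the integral in~\eqref{eq:FW} diverges. This is again a contradiction, so $W$ is finite everywhere.

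\paragraph*{(d) Identification} As $a$ is continuous and tends to infinity, every large $y$ equals $a(\theta)$ for some $\theta=\theta(y)$, and $\theta(y)\to\infty$. For the non-decreasing function $u(y)=D(1/y)$ we have
\[
\frac{u(xy)-B/\theta}{a/\theta}=-W_\theta(1/x)\to-W(1/x).
\]
So~\eqref{eq:dehaan} applies. Since $W$ is unbounded above, $\rho=-2m$ with $m\ge0$. Thus $W=c_3w_m+c_4$ with $c_3>0$. A linear change of the variable $p$ gives $A_W(x)=\varsigma^{-1}\Ai_{2m+1}((x+c_5)/\varsigma)$ for some $\varsigma>0$. By~\eqref{eq:FW}, $F$ has the type of $F_{2m+1}$. The value of $m$ is unique by Proposition~\ref{prop:airy}, and this proves (i).

If $F=F_{2m+1}$ with $m>0$, then by uniqueness this is the value of $m$ just found. So $b=D(0^+)$ is finite and $\theta V(p/a)/a\to c_3p^{2m}$ for all $p>0$. Hence $V$ is regularly varying with index $2m$. Being monotone, it has a single regular peak at $0$. Taking $p=1$ shows that $a\asymp a_1$ and that $(B-b\theta)/a$ converges. Therefore $(\lambda_1-b\theta)/a_1$ is tight, and Theorem~\ref{thm:edge}(ii) yields~\eqref{eq:Q}.
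\end{proof}

\subsection{The minimal measure of order zero}\label{sec:zero}

\begin{proof}[Proof of Corollary~\ref{cor:min} for $\gamma_r=r^{-2}$]
Here $D(\phi)=-2\log|2\sin\frac\phi2|$. Take $a=2\theta$ and $B=a\log a$. Then $W_\theta(p)=\log(2a\sin\frac p{2a})$ for $p\le\pi a$. This is at least $\log(2p/\pi)$ and tends to $\log p$. Lemma~\ref{lem:local} gives the first condition in~\eqref{eq:disc}, with $A=\Ai_1$.

For the second, let $\ell\ge B+La$. By Parseval's identity, $\int_\T|\Delta|^2dx\le C\sum_rr^{-2}\sin^2(ry/2)\le Cy$. The integral of $\log|2a\sin\frac\phi2|$ over an interval of length $2y\le2\pi$ is smallest when the interval is centred at $0$, so it is at least $2y(\log(ay)-2)$. Over a longer interval it is at least $-C$, for $a\ge1$. Hence $|E_\ell|^2\le Ce^{-2(L-C)ay}$, and Lemma~\ref{lem:area} gives $\|J\|_\ell^2=O(L^{-2})$. Thus $H\to H_s[\Ai_1]$, and the claim follows from~\eqref{eq:dpp}.
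\end{proof}

\section{Conclusions and perspectives}

For real Miwa times with a single Fermi sea, we have found the exact domain of attraction of $F_{2m+1}$ for every real $m>0$. Apart from $F_1$, no other continuous limit law unbounded below can occur. For finitely many Miwa times, the edge limit is now known without any hypothesis. Integer orders turn out to be exceptional: all other orders have a power-law right tail.

Some questions remain. We have not classified the limit laws that are bounded below or discontinuous, nor determined the exact domain of attraction of $F_1$. Our proof that regular variation is necessary uses the single Fermi sea condition, and our proof that~\eqref{eq:Q} is necessary assumes that all peaks have comparable scales. It would also be interesting to know what replaces the Painlev\'e~II hierarchy of~\cite{LDMS,CCG} when $m$ is not an integer.

\appendix

\section{Airy ensembles of real order}\label{sec:airy}

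\begin{proof}[Proof of Proposition~\ref{prop:airy}]
For $m>0$, put $\beta=2m+1$ and $\zeta=e^{i\pi/(2\beta)}$. For $x>0$, rotating the contour by the angle $\pi/(2\beta)$, or by $\pi/2$ when $m=0$, gives
\[
\Ai_\beta(x)=\frac1\pi\mathrm{Re}\int_0^\infty\zeta e^{-r^\beta/\beta+ix\zeta r}dr,\qquad\Ai_1(x)=\frac1\pi\int_0^\infty e^{r-r\log r-xr}\sin\frac{\pi r}2\,dr .
\]
In the first integral, write $e^{-r^\beta/\beta}=1-r^\beta/\beta+O(r^{2\beta})$ and note that the first term has a purely imaginary integral. In the second, expand at $r=0$. In both cases we find
\begin{equation}\label{eq:aitail}
\Ai_{2m+1}(x)=(\kappa_m+o(1))\,x^{-2m-2}\qquad\text{as }x\to+\infty .
\end{equation}
So $H_s=H_s[\Ai_{2m+1}]$ is Hilbert--Schmidt and depends continuously on $s$. After a translation, the restriction of $\mathcal A_{2m+1}$ to $(s,\infty)$ is $H_s^2$. In particular $F_{2m+1}$ is continuous.

The function $\Ai_{2m+1}$ is real and is the Fourier transform of a unimodular function. Hence $\mathcal Uf(x)=\int_\R\Ai_{2m+1}(x+v)f(v)dv$ defines a self-adjoint unitary operator on $L^2(\R)$, and $\mathcal A_{2m+1}=\mathcal U\mathbf 1_{(0,\infty)}\mathcal U$ is an orthogonal projection. The determinantal process therefore exists~\cite{Sos}. The expected number of points above $s$ is $\int_s^\infty(x-s)\Ai_{2m+1}(x)^2dx$. It is finite, and it diverges as $s\to-\infty$. Since the variance is at most the mean, there are infinitely many points.

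Suppose that $F_{2m+1}(s)=0$. Then there is $f\ne0$ supported in $[s,\infty)$ with $\mathcal Uf$ supported in $[0,\infty)$. For $0\le t\le1$, the function $\mathcal U[f(\cdot+t)]=(\mathcal Uf)(\cdot-t)$ is also supported in $[0,\infty)$. So these linearly independent translates of $f$ are all fixed by the restriction of $\mathcal A_{2m+1}$ to $(s-1,\infty)$. This contradicts compactness, and so $F_{2m+1}>0$.

As $s\to+\infty$ we have $1-F_{2m+1}(s)\sim\|H_s\|_\HS^2$, and~\eqref{eq:aitail} gives the stated tail. Its exponent distinguishes the types with $m\notin\{1,2,\ldots\}$ from one another. For positive integer $m$, shifting the contour off the real line shows that $\Ai_{2m+1}$, and hence the right tail, decays exponentially. These remaining types are distinguished by their left tails: by~\cite{CCG}, $-\log F_{2m+1}(s)$ is asymptotic to a positive multiple of $|s|^{2+1/m}$ as $s\to-\infty$.
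\end{proof}

\section{Reminders on Hankel determinants}\label{sec:q}

The identity below goes back to Tracy and Widom~\cite{TW}; see~\cite{Kra,Bot} for general Hankel kernels. The uniqueness statement is a form of uniqueness in inverse scattering. We give proofs because our regularity assumptions are weak.

\begin{lem}\label{lem:q}
Let $A:\R\to\R$ be continuous. Suppose that for every $s$, the operator $H_s=H_s[A]$ is Hilbert--Schmidt with $\|H_s\|<1$. Let $A_s=A(s+\cdot)\in L^2(0,\infty)$ and
\begin{equation}\label{eq:q}
q(s)=A(s)+\langle A_s,H_s(1-H_s^2)^{-1}A_s\rangle .
\end{equation}
Then $q$ is continuous, and $(\log\det(1-H_s^2))''=-q(s)^2$ in the sense of distributions. Among such functions $A$, the function $q$ determines $A$.
\end{lem}

\begin{proof}
Continuity is clear from~\eqref{eq:q}. We work on a half-line $s\ge s_0$, where $\|H_s\|\le\|H_{s_0}\|<1$.

For the identity, approximate $A$ in $L^2((s_0,\infty),(1+x-s_0)dx)$ by smooth compactly supported functions. The determinant and $q-A$ then converge uniformly, so we may assume that $A$ is smooth with compact support. Put $K=H_s^2$, $P=(1-K)^{-1}A_s$ and $v=\langle A_s,P\rangle$. Then $P(0)=q(s)$. The kernel of $K$ satisfies
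\[
\partial_sK=(\partial_x+\partial_y)K=-A_s(x)A_s(y).
\]
Hence $(\log\det(1-K))'=v$ and $v'=2\langle A_s',P\rangle-v^2$. Differentiating $A_s=P-KP$ in $x$ gives
\[
A_s'=(1-K)P'-qK(\cdot,0)+vA_s .
\]
We pair this with $P$, and use $(KP)(0)=q-A(s)$ and $\langle P',A_s\rangle=-qA(s)-\langle P,A_s'\rangle$. The result is $2\langle A_s',P\rangle=v^2-q^2$, so $v'=-q^2$.

For uniqueness, suppose that $A$ and $\tilde A$ give the same $q$. Set
\[
r(s)=\|A_s\|^2+\|\tilde A_s\|^2,\qquad e_1(s)=\|A_s-\tilde A_s\|^2,\qquad e_2(s)=\|H_s[A-\tilde A]\|_\HS^2=\int_s^\infty e_1 .
\]
These functions are non-increasing, and $r$ is integrable on $[s_0,\infty)$. Subtracting the two versions of~\eqref{eq:q} gives $(A-\tilde A)^2\le C(re_1+r^2e_2)$. Integrating,
\[
e_1(s)\le C\int_s^\infty re_1+C'r(s)e_2(s).
\]
Gr\"onwall's inequality gives $e_1\le C''re_2$, and so $e_2(s)\le C''\int_s^\infty re_2$. A second application gives $e_2=0$. Since $s_0$ is arbitrary, $A=\tilde A$.
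\end{proof}

\end{document}
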